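\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Frobenius type positivity via the Cartier operator]{Frobenius type positivity of Hodge bundles via a splitting of the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
H. M. Sun proved that, for a semistable morphism $f:X\to Y$ and an ample line bundle $\cL$ on $X$, the sheaves $R^if_*\omega_{X/Y}$ are $F^1GG$-semipositive and $f_*(\omega_{X/Y}\otimes\cL)$ is $F^1GG$-ample. His proof relies on Illusie's degeneration and vanishing theorems for relative logarithmic de Rham complexes.

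We give a self-contained proof that needs none of these theorems. One cup product formula gives a right inverse of the Cartier operator on forms of top degree, and both statements then follow from Serre's theorems on ample line bundles. The same formula yields the local freeness of these sheaves, and $F^tGG$-ampleness for every $t$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a family $f:X\to Y$ of complex projective varieties with mild degenerations. The nefness of its Hodge bundles $R^if_*\omega_{X/Y}$ goes back to Griffiths \cite{Gri}, Fujita \cite{Fujita}, Kawamata \cite{Kaw} and Koll\'ar \cite{Kol}, who used variations of Hodge structure. Recently Sun \cite{Sun} found a stronger kind of positivity, which appears after reduction modulo a large prime. It is expressed by two notions for a coherent sheaf $\cE$ on $Y$ (see Definition \ref{def-pos}).
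\begin{enumerate}
\item $\cE$ is $F^tGG$-semipositive if one fixed twist makes the $t$-th Frobenius pullback of a general reduction of $\cE$ globally generated.
\item $\cE$ is $F^tGG$-ample if the twist by any given vector bundle does so.
\end{enumerate}

\subsection*{Main results}
Our purpose is to give an elementary proof of the following theorem.

\begin{theorem}\label{main}
Let $X$ and $Y$ be smooth and projective over a field $k$ of characteristic zero. Suppose that $f:X\to Y$ is semistable and that $\cL$ is an ample line bundle on $X$. Then
\begin{enumerate}
\item $R^if_*\omega_{X/Y}$ is $F^1GG$-semipositive for every $i\geq0$;
\item $f_*(\omega_{X/Y}\otimes\cL)$ is $F^tGG$-ample for every $t\geq1$;
\item these sheaves are locally free, those in (1) are nef, and the one in (2) is ample or zero.
\end{enumerate}
\end{theorem}

For $t=1$ this is Sun's main theorem \cite[Theorems 1.1 and 6.10]{Sun}. His proof quotes from Illusie \cite{Ill} the logarithmic Cartier isomorphism and three consequences of the decomposition theorem for semistable morphisms: the degeneration of the Hodge spectral sequence, the degeneration of the conjugate spectral sequence, and a relative Kodaira-Akizuki-Nakano vanishing theorem. The two degenerations are used for (1). The vanishing theorem and two chains of exact triangles are used for (2). Both parts end with Castelnuovo-Mumford regularity and semicontinuity.

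We use none of these results. They control all the cohomology sheaves of the de Rham complex, whereas only the top one matters here. If $n$ is the relative dimension, then locally on $Y$ the Cartier operator in degree $n$ has the explicit right inverse
\begin{equation}\label{formula}
\eta\longmapsto F^*\eta\cup\frac{\theta^n}{n!}
\end{equation}
on \v{C}ech cochains (Theorem \ref{split}). Here $\theta$ is a $1$-cocycle comparing the maps $x_i\mapsto x_i^p$ of different charts modulo $p^2$. The formula is checked on the smooth locus of $f$, so no logarithmic geometry is needed. It allows arbitrary coefficients, so it serves for both (1) and (2). Uniformity in $p$ comes from applying Serre's theorems once, on an arithmetic model. Apart from textbook facts, the only result we quote is the existence of the Cartier operator of a smooth morphism.

The idea of presenting the two Frobenius pullbacks as quotients of de Rham cohomology sheaves is Sun's. The cocycle $\theta$ and its antisymmetrized powers come from Deligne and Illusie \cite[proof of Th\'eor\`eme 2.1]{DI}, and Theorem \ref{split} can also be deduced from Illusie's semistable version \cite[Th\'eor\`eme 2.2]{Ill} of their theorem. What we add is that this small piece of their construction, proved directly, gives all of Theorem \ref{main}. Forms extended across a subset of codimension two are used in a related way by Felten, Filip and Ruddat \cite{FFR}. Over a point, the dual splitting of $\cO_X\to F_*\Omega^\bullet_X$ is studied by Ishizuka and Yoshikawa \cite{IY}, and the surjection (\ref{trace}) goes back to Hara \cite{Hara} and Mehta-Srinivas \cite{MS}.

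\subsection*{Organization of the paper}
Section \ref{S2} recalls the definitions and fixes a model of $f$ with monomial charts. Section \ref{S3} establishes the formula (\ref{formula}). Theorem \ref{main} is deduced in Section \ref{S4}.

\subsection*{Notation}
A subscript $p$ denotes reduction modulo a prime $p$, and ``almost all $p$'' means all but finitely many. The letter $F$ always stands for the absolute Frobenius morphism. We write $\omega$ for $\omega_{X/Y}$. Sheaves are taken in the \'etale topology, which does not change the cohomology of coherent sheaves.

\section{Thickenings of semistable morphisms}\label{S2}
This section sets up the model on which the proof takes place. A \emph{thickening} of finitely many $k$-schemes of finite type, morphisms and coherent sheaves is a model of them over a finitely generated subring $A\subset k$. A subscript $s$ denotes the fiber over a closed point $s\in\Spec A$, and ``almost all $s$'' means all closed points of some nonempty open subset.

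\begin{definition}[{\cite[Definitions 2.7 and 3.8]{Sun}}]\label{def-pos}
Fix a very ample line bundle $\cO_Y(1)$. A coherent sheaf $\cE$ on $Y$ is \emph{$F^tGG$-semipositive} if for every thickening there is an integer $m$ such that $\cO_{Y_s}(m)\otimes(F^t)^*\cE_s$ is globally generated for almost all $s$. It is \emph{$F^tGG$-ample} if, for every vector bundle $\cG$ on $Y$ and every thickening, $\cG_s\otimes(F^t)^*\cE_s$ is globally generated for almost all $s$.
\end{definition}

It suffices to test one thickening (cf.\ \cite[\S2.1]{FS}). Indeed, two thickenings become isomorphic over a larger ring $A'$, the image of a dense open subset of $\Spec A'$ contains a dense open subset of $\Spec A$, and global generation is unaffected by field extension. For the same reason we may assume that $k$ is algebraically closed. Treating components separately, we also assume that $X$ and $Y$ are connected. Put $e=\dim Y$ and $n=\dim X-e$.

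\begin{definition}[{\cite[1.1]{Ill}, \cite[Definition 6.1]{Sun}}]
The morphism $f$ is \emph{semistable} if there is a simple normal crossings divisor $E\subset Y$ such that, \'etale locally, $f$ is a product of projections $\mathbb{A}^l\to\mathbb{A}^1$ with $E=\emptyset$ and of maps $x_1\cdots x_l:\mathbb{A}^l\to\mathbb{A}^1$ with $E=\{0\}$.
\end{definition}

\begin{lemma}\label{charts}
There is a finite cover of $Y$ by affine open subsets $V$, each having \'etale coordinates $(y_j)$, with the following property. The scheme $f^{-1}(V)$ has an \'etale cover by finitely many affine schemes $U_\alpha$, each having \'etale coordinates $(x_i)$ such that
\begin{equation}\label{monomial}
y_j=\prod_{i\in I_j}x_i
\end{equation}
for some pairwise disjoint nonempty sets $I_j$ depending on $\alpha$.
\end{lemma}
\begin{proof}
At a closed point $y\in Y$, choose regular parameters $y_1,\dots,y_e$ with $E=(y_1\cdots y_r)$. Let $x$ be a closed point over $y$. The definition gives regular parameters $(y'_j)$ and $(x_i)$ of the henselian local rings at $y$ and $x$ such that $y'_j=\prod_{i\in I_j}x_i$, $E=(y'_1\cdots y'_r)$, and $|I_j|=1$ for $j>r$. After renumbering, $y_j=u_jy'_j$ with $u_j$ a unit for $j\leq r$.

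For $j\leq r$, multiply one $x_i$ with $i\in I_j$ by $u_j$. For $j>r$, replace the $x_i$ with $i\in I_j$ by $y_j$. Now (\ref{monomial}) holds. The ideal of the new $x_i$ contains $\mathfrak{m}_y$, hence all the old $x_i$. So the new $x_i$ are coordinates on an \'etale neighborhood of $x$. As $f$ is proper, finitely many such neighborhoods cover the preimage of a neighborhood of $y$.
\end{proof}

Choose a thickening of $f$, of these charts, and of $\cL$, $\cO_Y(1)$ and a given vector bundle $\cG$ on $Y$. \emph{From now on all these letters denote the objects over $A$}, and a subscript $k$ denotes the original ones. After localizing $A$, the schemes $X$ and $Y$ are smooth and projective over $A$, the bundles $\cL$ and $\cO_Y(1)$ are ample, and $A$ is \'etale over a polynomial ring over $\mathbb{Z}$. We add the variables of this polynomial ring to both $(y_j)$ and $(x_i)$. Then these are \'etale coordinates over $\mathbb{Z}$, and (\ref{monomial}) still holds.

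By (\ref{monomial}), $f$ is flat, and it is smooth except where two of the $x_i$ with indices in the same $I_j$ vanish. Let $\iota:X^\circ\to X$ be the inclusion of the smooth locus of $f$. Its complement has codimension at least two in the regular scheme $X$, and also in each of the regular schemes $X_p$. Thus sections of vector bundles extend uniquely across it. We set
$$\Omega^\bullet=\iota_*\Omega^\bullet_{X^\circ/Y}.$$

\begin{lemma}\label{forms}
The sheaves $\Omega^a$ are vector bundles, and $\Omega^n=\omega$.
\end{lemma}
\begin{proof}
On $X^\circ$ at most one $x_i$ with $i\in I_j$ vanishes at any point. The relation $\sum_{i\in I_j}dx_i/x_i=0$ therefore shows that all its terms are regular there. Omit one term for each $j$, and add the $dx_i$ with $i\notin\bigcup I_j$. This gives a basis of $\Omega^1_{X^\circ/Y}$ on the whole smooth locus of $U_\alpha$, so each $\Omega^a$ is free on $U_\alpha$. The line bundles $\Omega^n$ and $\omega$ agree on $X^\circ$, hence on $X$.
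\end{proof}

Let $\cF$ be a vector bundle on $X$, or the complex $\Omega^\bullet$. Since the differential of $\Omega^\bullet$ is $\cO_Y$-linear, the sheaves $R^jf_*\cF$ are coherent in both cases. Multiplication by $p$ on $\cF$ gives the exact sequence
\begin{equation}\label{reduction}
0\to(R^jf_*\cF)_p\to R^jf_*(\cF_p)\to(R^{j+1}f_*\cF)[p]\to0,
\end{equation}
where $[p]$ denotes $p$-torsion. The last term is zero for almost all $p$, because a coherent sheaf has finitely many associated points.

\section{Splitting of the Cartier operator}\label{S3}
Throughout this section $p>n$ is a prime. For a coherent sheaf $\cF$ on $X_p$, let $\cF'$ be its base change by the Frobenius of $Y_p$, viewed as a sheaf on $X_p$. This Frobenius is finite and flat, since $Y_p$ is smooth over $\mathbb{F}_p$. So $\cF'(U)=R\otimes_{F,R}\cF(U)$ whenever $U$ lies over an open subset $\Spec R\subset Y_p$, and $R^if_*\cF'=F^*R^if_*\cF$.

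\begin{proposition}[Cartier]\label{Cartier}
There is an $\cO_{Y_p}$-linear map $C:\omega_p\to\omega_p'$ which vanishes on exact forms and satisfies
\begin{gather*}
C(b^p\xi)=(1\otimes b)\,C(\xi),\\
C(z_1^{p-1}dz_1\wedge\dots\wedge z_n^{p-1}dz_n)=1\otimes dz_1\wedge\dots\wedge dz_n
\end{gather*}
for all local functions $b,z_1,\dots,z_n$ and local sections $\xi$ of $\omega_p$.
\end{proposition}
\begin{proof}
On $X_p^\circ$ this is the Cartier operator of a smooth morphism \cite[Theorem 7.2]{Katz}. It extends to $X_p$ because sections of $\omega_p$, and hence of $\omega_p'$, extend uniquely from $X_p^\circ$.
\end{proof}

Let $\cM$ be a vector bundle on $X_p$. Since $d(b^p)=0$, the rule $d(F^*m\otimes\xi)=F^*m\otimes d\xi$ makes $F^*\cM\otimes\Omega_p^\bullet$ a complex. The rule $C(F^*m\otimes\xi)=(1\otimes m)\,C(\xi)$ in degree $n$ defines a morphism from this complex to $(\cM\otimes\omega_p)'[-n]$.

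\begin{theorem}\label{split}
For every $i\geq0$ the induced map
$$C:R^{n+i}f_*(F^*\cM\otimes\Omega_p^\bullet)\longrightarrow F^*R^if_*(\cM\otimes\omega_p)$$
has an $\cO_{Y_p}$-linear right inverse over each open subset $V$ of Lemma \ref{charts}. In particular it is surjective.
\end{theorem}
\begin{proof}
Write $V_p=\Spec R$. All \v{C}ech complexes refer to the cover $(U_\alpha)$, whose fiber products over $X$ are affine. Let $K(\cM)$ be the total \v{C}ech complex of $F^*\cM\otimes\Omega_p^\bullet$, with differential $\delta+(-1)^qd$ on $q$-cochains. Over $V$, the map in the theorem is induced by
$$C:K^{n+\bullet}(\cM)\to R\otimes_{F,R}\check{C}^\bullet(\cM\otimes\omega_p),$$
which applies $C$ to the component consisting of $n$-forms. We shall split this map of complexes. We use the usual cup product $K(\cM_1)\times K(\cM_2)\to K(\cM_1\otimes\cM_2)$, which satisfies the Leibniz rule. For a $q$-cochain $u$ of $a$-forms and an $r$-cochain $v$ it is
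$$(u\cup v)_{\alpha_0\dots\alpha_{q+r}}=(-1)^{ar}u_{\alpha_0\dots\alpha_q}\wedge v_{\alpha_q\dots\alpha_{q+r}}.$$

\smallskip
\noindent\textbf{Step 1}. We construct a cocycle $\theta\in K^1(T)$, where $T$ is the dual of $\Omega_p^1$.
\smallskip

By \'etaleness, the sheaf of rings $\cO_{U_\alpha}/p^2$ has a unique endomorphism $\Phi_\alpha$ which lifts Frobenius and sends each $x_i$ to $x_i^p$. By (\ref{monomial}) it sends $y_j$ to $y_j^p$. Hence all the $\Phi_\alpha$ lie over one and the same lifting of Frobenius to $\cO_V/p^2$. Write $\Phi_\alpha(b)=b^p+p\,g_\alpha(b)$, where $g_\alpha(b)$ is a function modulo $p$. On $U_\alpha$ and on $U_\alpha\times_XU_\beta$ respectively, put
\begin{align*}
\zeta_\alpha(b)&=\tfrac1p\,d\Phi_\alpha(b)=b^{p-1}db+dg_\alpha(b),\\
h_{\alpha\beta}(b)&=\tfrac1p\big(\Phi_\beta(b)-\Phi_\alpha(b)\big)=g_\beta(b)-g_\alpha(b).
\end{align*}
In the second line $\Phi_\alpha$ comes from the first factor and $\Phi_\beta$ from the second.

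The middle expressions show that both maps are additive, vanish on functions from $V$, and obey the rule $D(ab)=a^pD(b)+b^pD(a)$. On the smooth locus they are therefore sections of $F^*T\otimes\Omega_p^1$ and $F^*T$, and these sections extend across its complement. In relative coordinates $z_1,\dots,z_n$ on the smooth locus, with dual vector fields $\partial_l$, they are
$$\zeta_\alpha=\sum_lF^*\partial_l\otimes\zeta_\alpha(z_l),\qquad h_{\alpha\beta}=\sum_lF^*\partial_l\otimes h_{\alpha\beta}(z_l).$$
We read off that $d\zeta_\alpha=0$, $\zeta_\beta-\zeta_\alpha=dh_{\alpha\beta}$ and $h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}$. So $\theta=(\zeta_\alpha)+(h_{\alpha\beta})$ is a cocycle.

\smallskip
\noindent\textbf{Step 2}. We show that (\ref{formula}) is a right inverse of $C$.
\smallskip

Let $\sigma\in K^n(\omega_p^{-1})$ be the image of the cocycle $\theta^{\cup n}/n!$ under $T^{\otimes n}\to\wedge^nT=\omega_p^{-1}$. Its component consisting of $n$-forms is a $0$-cochain $(\sigma_\alpha)$, to which only the $\zeta_\alpha$ contribute. On the smooth locus,
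$$\sigma_\alpha=F^*(\partial_1\wedge\dots\wedge\partial_n)\otimes\zeta_\alpha(z_1)\wedge\dots\wedge\zeta_\alpha(z_n).$$
Each $\zeta_\alpha(z_l)$ differs from the closed form $z_l^{p-1}dz_l$ by an exact form, so the two wedge products differ by an exact form. Proposition \ref{Cartier} gives $C(\sigma_\alpha)=1$ on the smooth locus, hence everywhere. Now define the $R$-linear map
$$S:R\otimes_{F,R}\check{C}^i(\cM\otimes\omega_p)\to K^{n+i}(\cM),\qquad S(r\otimes\eta)=r\,F^*\eta\cup\sigma.$$
It commutes with the differentials, because $d(F^*\eta)=0$ and $\sigma$ is a cocycle. The component of $F^*\eta\cup\sigma$ consisting of $n$-forms is $(F^*\eta_{\alpha_0\dots\alpha_i}\cdot\sigma_{\alpha_i})$, and
$$C(F^*\eta_{\alpha_0\dots\alpha_i}\cdot\sigma_{\alpha_i})=(1\otimes\eta_{\alpha_0\dots\alpha_i})\,C(\sigma_{\alpha_i})=1\otimes\eta_{\alpha_0\dots\alpha_i}.$$
Thus $C\circ S$ is the identity.
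\end{proof}

\section{Positivity of Hodge bundles}\label{S4}
We now deduce Theorem \ref{main}. By flat base change, the direct images formed over $A$ are thickenings of those formed over $k$. Each closed fiber $Y_s$ is a closed subscheme of some $Y_p$, and restriction to it commutes with $F^*$ and preserves global generation. So it is enough to prove global generation on $Y_p$ for almost all $p$.

\subsection{Frobenius type positivity}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Put $\cE=R^if_*\omega$ and $\cH=R^{n+i}f_*\Omega^\bullet$. As $\cH$ is coherent, $\cO_Y(m)\otimes\cH$ is globally generated for some $m$. For almost all $p$, Theorem \ref{split} with $\cM=\cO_{X_p}$ and (\ref{reduction}) give a surjection
\begin{equation}\label{quotient}
\cH_p\twoheadrightarrow F^*\cE_p.
\end{equation}
Hence $\cO_{Y_p}(m)\otimes F^*\cE_p$ is globally generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
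Put $\cE^{(l)}=f_*(\cL^l\otimes\omega)$. There is an $l_0$ such that for all $l\geq l_0$:
\begin{enumerate}
\item[(a)] $R^bf_*(\cL^l\otimes\Omega^a)=0$ for all $a$ and all $b>0$;
\item[(b)] $\cG\otimes\cE^{(l)}$ is globally generated.
\end{enumerate}
Both follow from Serre vanishing. For (b), let $\mathcal{I}$ be the ideal of the graph of $f$ in $X\times_AY$, and let $\cF=f^*\cG\otimes\cL^l\otimes\omega$. Then $R^1\pr_{2*}(\mathcal{I}\otimes\pr_1^*\cF)=0$ for large $l$, so $H^0(X,\cF)\otimes_A\cO_Y\to f_*\cF$ is surjective.

Let $p>\max\{n,l_0\}$ and $l\geq1$. By (a) and (\ref{reduction}), the terms of $\cL_p^{lp}\otimes\Omega_p^\bullet$ have no higher direct images. Hence $R^{n+i}f_*(\cL_p^{lp}\otimes\Omega_p^\bullet)$ is a quotient of $\cE_p^{(lp)}$ for $i=0$, and is zero for $i>0$. Apply Theorem \ref{split} with $\cM=\cL_p^l$. It gives
\begin{equation}\label{trace}
\cE_p^{(lp)}\twoheadrightarrow F^*f_*(\cL_p^l\otimes\omega_p)
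\end{equation}
and
\begin{equation}\label{vanishing}
R^if_*(\cL_p^l\otimes\omega_p)=0\quad\text{for }i>0.
\end{equation}
By (\ref{reduction}), the target of (\ref{trace}) is $F^*\cE_p^{(l)}$ when $l\geq l_0$, and also when $l=1$ after discarding finitely many $p$. Taking $l=p^{t-1},\dots,p,1$ in turn, we get a surjection $\cE_p^{(p^t)}\twoheadrightarrow(F^t)^*\cE_p^{(1)}$. By (b), $\cG_p\otimes(F^t)^*\cE_p^{(1)}$ is globally generated.
\end{proof}

\subsection{Local freeness and ordinary positivity}
The local freeness in (3) is classical (see \cite{Kol, Ill}). To keep the proof independent of those results, we derive it from the splitting.

\begin{lemma}\label{free}
Let $B$ be a domain which is smooth over $\mathbb{Z}$, and let $M$ and $H$ be finitely generated $B$-modules. If $F^*M_p$ is a direct summand of $H_p$ for almost all $p$, then $M\otimes\mathbb{Q}$ is locally free over $B\otimes\mathbb{Q}$.
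\end{lemma}
\begin{proof}
For a finitely generated module $N$ over a noetherian domain, let $I(N)$ be its first nonzero Fitting ideal \cite[\S20.2]{Eis}. It is the unit ideal exactly when $N$ is locally free. It turns direct sums into products, and it commutes with any base change to a domain in which its image is nonzero.

The local rings of $B_p$ are domains. For almost all $p$ the ideals $I(M)$ and $I(H)$ have nonzero image in all of them, since a nonzero ideal of $B$ lies in only finitely many primes of height one. The hypothesis therefore gives $I(H)\subset I(M)^p+pB$.

Fix $l\geq1$. Every element of $I(H)$ is then divisible by almost all primes in $B/I(M)^l$. By generic freeness \cite[Theorem 14.4]{Eis}, it vanishes in $(B/I(M)^l)\otimes\mathbb{Q}$. So all powers of $I(M)\otimes\mathbb{Q}$ contain the nonzero ideal $I(H)\otimes\mathbb{Q}$. By Krull's intersection theorem, $I(M)\otimes\mathbb{Q}$ is the unit ideal.
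\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
The surjection (\ref{quotient}) splits over each $V$, so $R^if_*\omega$ is locally free on $Y_k$ by Lemma \ref{free}. By (\ref{vanishing}) and (\ref{reduction}), the support of $R^if_*(\cL\otimes\omega)$ for $i>0$ misses some closed fiber $Y_s$. Being proper over $A$, it misses the generic fiber. As $f$ is flat, $f_*(\cL\otimes\omega)$ is then locally free on $Y_k$.

Let $\cE$ be one of these sheaves. Localizing $A$, we may assume that it is locally free, and we may suppose it nonzero. On $P=\mathbb{P}(\cE)$, let $\xi$ be the tautological class and $h$ the pullback of the class of $\cO_Y(1)$. If $\cO_{Y_s}(m)\otimes F^*\cE_s$ is globally generated and $s$ has characteristic $p$, then $p\xi+mh$ is nef on $P_s$. By the openness of ampleness it is nef on $P_k$.

In case (1) we keep $m$ fixed and let $p\to\infty$, which shows that $\xi$ is nef on $P_k$. In case (2) we may take $m=-1$. Choose $c>0$ with $\xi+ch$ ample. Then $(cp+1)\xi=c(p\xi-h)+(\xi+ch)$ is ample on $P_k$.
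\end{proof}

\end{document}
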